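\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\Po}{\mathrm{Po}}

\title{The Unseen Species Problem,\\ One Population at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
From the species counts of one expedition we wish to predict how many new species will be found by a second expedition which is $r$ times as long. Existing optimality results concern the worst population in a class. We treat each population separately. We construct one tuning-free prediction interval with finite sample coverage and prove that it is instance optimal: at every discrete distribution, sample size and $r$, its length is within a polylogarithmic factor of that of any label-invariant interval with the same coverage guarantee, even one designed for that distribution. In Fisher's random abundance model and for $r\ge1$ the factor is a constant, provided that the competitor's expeditions end slightly earlier.

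We also compute the exponent of the optimal length for the standard abundance laws. If abundances have an exponential tail of rate $\beta$, the transition from the parametric rate occurs at $r=\sqrt{1+\beta}$ rather than at $r=1$. For a power law of index $\alpha$ and $r>1$, an expedition of size $t$ gives optimal length $t^{\alpha r/(1+r)+o(1)}$. Our coverage and length guarantees extend to incidence data with sets of bounded size and arbitrary dependence within sets.
\end{abstract}

\section{Introduction}

When Corbet brought his counts of Malayan butterflies to Fisher, the analysis he received was specific to those butterflies: Fisher fitted a law for the abundances of the species, along which one can extrapolate \cite{FCW}. Much of the later theory has dispensed with the law. Good and Toulmin \cite{GT} found a predictor of the number of new species which is unbiased for every population. It is now known that, from an expedition of expected size $t$, the yield of an expedition $r>1$ times as long can be predicted with worst case error about $t^{r/(1+r)}$, and no better \cite{OSW,PW,Er}.

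Neither approach tells a collector how far to trust a forecast. The first is only as good as the fitted law. The second describes the least favourable population, which need not resemble the one at hand. The collector wants an error bar which is valid whatever the population, and which is as short as this particular population allows. We construct such an error bar and determine its length.

\subsection{Honest Prediction Intervals}

We use the model of Eriksson \cite{Er}. Finite subsets of a countable set of species arrive at the times of a unit rate Poisson process, independently and with unknown law $\mu$. We write $\mu\prec B$ if they have at most $B$ elements. Empty sets are allowed and leave no trace. The case $B=1$ covers the classical problem, and $B>1$ describes incidence data.

Let $M_s$ be the probability that a set contains species $s$, and put $T=(1+r)t$. Let $N_s$ and $N_s'$ count the sets containing $s$ which arrive in $[0,t]$ and in $(t,T]$. Let $\phi_j$ be the number of species with $N_s=j$, and put $\bphi=(\phi_1,\phi_2,\ldots)$ and $S_t=\sum_{j\ge1}\phi_j$. We wish to predict
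\[
S_{t,T}:=\#\{s: N_s=0,\ N_s'>0\}.
\]
An interval is a set $I$ of consecutive integers, and its length $|I|$ is its cardinality. We fix an error level $\delta\in(0,1/10]$.

\begin{defn}
An interval $I$, computed from $\bphi,t,r$ and possibly some independent randomness, is \textbf{honest} for arity $B$ if $\IP_\mu(S_{t,T}\in I)\ge1-\delta$ for all $\mu\prec B$. When no arity is mentioned, $B=1$.
\end{defn}

For $B=1$, using only $\bphi$ amounts to ignoring the names of the species, since the arrival times can be simulated. An honest interval can still be tailored to one population.

\begin{exam}
An expert believes that the law is $\mu_0$. She applies a test of her choice to $\bphi$, reports a short interval if the data look like data from $\mu_0$, and otherwise reports $\mathbb Z$. If she protects herself well enough against other laws then she is honest. We will compete with every such expert, at her own $\mu_0$, without knowing $\mu_0$.
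\end{exam}

\subsection{Previous Work and Our Contribution}

Our main result, the combination of Theorems \ref{thm:upper} and \ref{thm:lower}, is that there is an honest interval $\hat I$ with the following property. For every $t\ge1$, $r>0$, $\mu\prec1$ and every honest $I$, with probability at least $2/3-\delta$ under $\mu$,
\begin{equation}\label{eq:main}
|\hat I|\le C\log(2/\delta)\,\log^{D}\big(\IE[S_t]+10\big)\,|I|.
\end{equation}
Here $C$ and $D$ are absolute constants, and both intervals use the same data. Table \ref{tab} shows the resulting lengths.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Population & Optimal length & Source\\
\midrule
Worst case & $t^{r/(1+r)}$ & \cite{PW,Er}\\
Power law of index $\alpha$ & $t^{\alpha r/(1+r)}$ & Corollary \ref{cor:power}\\
Lognormal, Pareto & $M^{r/(1+r)}$ & Theorem \ref{thm:rates}\\
Gamma, log-series, rate $\beta$ & $M^{1-\gamma(\beta,r)/2}$ & Theorem \ref{thm:rates}\\
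Bounded abundances & $M^{1/2}$ & Theorem \ref{thm:rates}\\
\bottomrule
\end{tabular}
\caption{Optimal length of an honest interval for fixed $r>1$, up to $o(1)$ in the exponent. The scale $M$ is proportional to $\IE[S_t]$, and $\gamma$ is given by (\ref{eq:gamma}).}
\label{tab}
\end{table}

\subsubsection{Prediction Intervals}
Eriksson \cite{Er} gives asymptotically calibrated intervals for $B=1$, when $r\le1$ and also under a power law. For $r>1$ without a model his limit theorem contains an unknown bias, and he leaves uncertainty quantification for dependent incidence data open. A minimax bound gives an honest interval through Chebyshev's inequality, but that interval always has the worst case length. Colombi et al.\ \cite{CBPF} bound a different quantity, the largest unseen probability, for independent incidences.

Our interval is honest in finite samples for every $B$ and $r$, and its length adapts to the population. It is obtained by optimizing over all abundance measures that fit the counts. This idea is due to Efron and Thisted \cite{ET}, and Ignatiadis and Wager \cite{IW} develop it for general mixtures. Our contribution is a choice of constraints which survives dependence, and above all the proof that the resulting interval cannot be substantially improved at any population.

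\subsubsection{Instance Optimality}
Comparing with the best honest interval at each parameter, through a local modulus of continuity, is the programme of Cai, Low and Xia \cite{CLX} for shape constrained regression. For discrete distributions, Valiant and Valiant \cite{VV} learn $\mu$ instance optimally up to an additive $o(1)$, but their bound for extrapolation is a worst case bound. Hao and Orlitsky \cite{HO} compete at each $\mu$ with the empirical estimator given more data, rather than with all procedures. Zhang and Volgushev \cite{ZV} show that maximum likelihood adapts to finitely supported mixing distributions. We know of no earlier instance optimality result for the unseen species problem against arbitrary honest competitors.

The difficulty lies in the lower bound. Minimax arguments choose a convenient pair of random populations. We must hide a perturbation inside a given deterministic population, which may have gaps, clusters and a heavy tail. We also cannot give up a constant fraction of the sample, since that changes the exponent.

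\subsubsection{Rates}
Orlitsky, Suresh and Wu \cite{OSW} found the logarithmic prediction horizon. Polyanskiy and Wu \cite{PW} found the worst case exponent, and Eriksson \cite{Er} improved the logarithmic factor in the upper bound. Under an assumed power law the error is of order $t^{\alpha/2}$ for fixed $r$ \cite{FN,Er}. We show that the worst case exponent is the endpoint $\beta=0$ of an explicit family, and that the power law rate cannot be had honestly. The complex analytic approach comes from \cite{PW}, and the M\"obius map we use appears in \cite{Er}.

\subsection{Structure}
Section \ref{sec:interval} constructs the interval, Section \ref{sec:opt} proves it optimal and Section \ref{sec:rates} computes its length. The main text contains sketches, and complete proofs are in the appendix.

\section{The Interval}\label{sec:interval}

\subsection{Construction}
Let $\cM$ be the set of measures $\Lambda$ on $(0,\infty)$ with $\int (x\wedge1)\,d\Lambda<\infty$. We call an integer-valued $\Lambda\in\cM$ a \textbf{population}. The population of $\mu$ is $\sum_{s:M_s>0}\delta_{tM_s}$, which has one unit atom at the rate of each species. With $p_j(x):=e^{-x}x^j/j!$ and $h(x):=e^{-x}(1-e^{-rx})$, put
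\[
\lambda_j(\Lambda):=\int p_j\,d\Lambda,\qquad S(\Lambda):=\sum_{j\ge1}\lambda_j(\Lambda),\qquad \theta(\Lambda):=\int h\,d\Lambda .
\]
For the population of $\mu$ these are the means of $\phi_j$, $S_t$ and $S_{t,T}$. Let $z_J:=B(7J+2\log(2/\delta))$ and define
\begin{align*}
\mathcal C&:=\Big\{\Lambda'\in\cM:\ \sum_{j=1}^J\Big(\sqrt{\phi_j}-\sqrt{\lambda_j(\Lambda')}\Big)^2\le z_J\text{ for all }J\ge1\Big\},\\
\hat I&:=\Big\{y\in\mathbb Z_{\ge0}:\ \Big(\sqrt y-\sqrt{\theta(\Lambda')}\Big)^2\le z_1\text{ for some }\Lambda'\in\mathcal C\Big\}.
\end{align*}
The set $\mathcal C$ is convex and $\theta$ is linear. Hence $\hat I$ is an interval, whose ends are found from two convex programs. It does not use $t$.

\subsection{Finite Sample Guarantees}
The length of $\hat I$ is governed by how much $\theta$ can move while the expected counts stay within their noise.

\begin{defn}
For $\Lambda,\Lambda'\in\cM$ let
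\begin{align*}
d(\Lambda,\Lambda')^2&:=\sup_{J\ge1}\frac1J\sum_{j=1}^J\Big(\sqrt{\lambda_j(\Lambda)}-\sqrt{\lambda_j(\Lambda')}\Big)^2,\\
\omega(\Lambda)&:=\sup\{|\theta(\Lambda')-\theta(\Lambda)|:\ \Lambda'\in\cM,\ d(\Lambda,\Lambda')\le1\}.
\end{align*}
The \textbf{width} of $\Lambda$ is $W(\Lambda):=1+\sqrt{\theta(\Lambda)}+\omega(\Lambda)$.
\end{defn}

\begin{thm}\label{thm:upper}
Let $t,r>0$ and let $\mu\prec B$ have population $\Lambda$. With probability at least $1-\delta$,
\[
S_{t,T}\in\hat I\qquad\text{and}\qquad|\hat I|\le16z_1W(\Lambda/B).
\]
\end{thm}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
Each set affects at most $B$ species. A generalized H\"older inequality then bounds the Laplace transform of $\bphi/B$ by that of independent Poisson variables. This gives $\Lambda\in\mathcal C$, after which the length bound follows from convexity.
\end{proof}

\section{Instance Optimality}\label{sec:opt}

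\subsection{Fixed Populations}
Write $\ell(\Lambda):=\log(S(\Lambda)+10)$.

\begin{thm}\label{thm:lower}
There are absolute constants $c,D>0$ such that the following holds. Let $t\ge1$, $r>0$ and let $I$ be honest. For every $\mu\prec1$, with population $\Lambda$,
\[
\IP_\mu\big(|I|\ge c\,W(\Lambda)/\ell(\Lambda)^D\big)\ge2/3 .
\]
\end{thm}

Together with Theorem \ref{thm:upper} this proves (\ref{eq:main}). It also identifies $W(\Lambda)$, up to logarithms, as the optimal length at $\mu$. The reason is that every population has a neighbour with the same past and a different future. For a population $\Lambda$, let $\IP_\Lambda$ be the law of $(\bphi,S_{t,T})$ when a species of rate $x$ has $N_s\sim\Po(x)$ and $N'_s\sim\Po(rx)$, all independently.

\begin{thm}\label{thm:neighbour}
There is an absolute $D$, and for each $\epsilon>0$ a $c_\epsilon>0$, such that the following holds. For every population $\Lambda$ and $r>0$ one can construct a random population $\Lambda^*$ and pairs $(\bphi,Y)$, $(\bphi^*,Y^*)$ whose laws given $\Lambda^*$ are $\IP_\Lambda$ and $\IP_{\Lambda^*}$, and which satisfy
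\[
\IP\Big(\bphi=\bphi^*\text{ and }|Y-Y^*|\ge\big\lfloor c_\epsilon W(\Lambda)/\ell(\Lambda)^D\big\rfloor\Big)\ge1-\epsilon .
\]
\end{thm}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
Start from a $\Lambda'$ which nearly attains $\omega(\Lambda)$. It may differ from $\Lambda$ at every abundance, so the data may well distinguish the two. We first cut $\Lambda'-\Lambda$ off at polylogarithmic abundance. Analytic continuation in the sampling time shows that this keeps the expected counts close. We then rebalance the perturbation so that the expected cumulative counts are close too. This is needed because a fixed population can have almost deterministic cumulative counts. Finally we take a small step in this direction and round to a population. The unchanged species supply enough independent coin flips to conceal the step.
\end{proof}

\begin{rmk}
Theorem \ref{thm:neighbour} also covers point prediction. On the event in the theorem, any function of $\bphi$ misses $Y$ or $Y^*$ by at least half of the stated gap. On the event in Theorem \ref{thm:upper}, every element of $\hat I$ is within $16z_1W(\Lambda/B)$ of the truth.
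\end{rmk}

\begin{rmk}
Replacing each species of a $\mu\prec1$ by $B$ inseparable copies, as in \cite{Er}, multiplies $\bphi$, $S_{t,T}$ and $\Lambda$ by $B$. By Theorem \ref{thm:lower}, at such a law any interval honest for arity $B$ has length at least $B(cW/\ell^D-1)$ with probability at least $2/3$, where $W$ and $\ell$ are evaluated at $\Lambda/B$. So the dependence on $B$ in Theorem \ref{thm:upper} is correct.
\end{rmk}

\subsection{Fisher's Model}
When $r$ is of order $\log t$, a polylogarithmic factor can exceed the whole benefit of extrapolating. For that regime we give a second comparison, which has no such factor. In \textbf{Fisher's model} with intensity $\Lambda\in\cM$, the population is a Poisson process with intensity $\Lambda$. The variables $S_{t,T},\phi_1,\phi_2,\ldots$ are then independent and Poisson.

\begin{thm}\label{thm:fisher}
Let $B=1$, $r\ge1$, $\delta\le1/20$ and $\xi\in(0,1)$. Let $I$ be computed from the counts $\bphi$ at time $(1-\xi)t$. Suppose that, for every population, $I$ covers the number of discoveries in the next $rt$ units of time with probability at least $1-\delta$. If $\IP(|I|\le m)\ge1/2$ in Fisher's model with intensity $\Lambda$, then in that model, with probability at least $1-\delta$,
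\[
S_{t,T}\in\hat I\qquad\text{and}\qquad|\hat I|\le C\Big(1+\frac1{\xi\log(1/\delta)}\Big)m,
\]
where $C$ is absolute.
\end{thm}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
Multiply a perturbation by $e^{-\xi x}$. For the competitor this damps its effect on the $j$th count by exactly $(1-\xi)^j$, while its effect on the target is unchanged. Only about $1/\xi$ counts remain relevant.
\end{proof}

The same $\hat I$ works for all $\xi$. With a head start of one percent of the first expedition, it is within an absolute constant of the best interval for every intensity and every $r\ge1$.

\section{Rates}\label{sec:rates}

For $\beta\in[0,\infty]$ let $\gamma(\beta,r):=1$ if $r^2\le1+\beta$. Otherwise let
\begin{equation}\label{eq:gamma}
\gamma(\beta,r):=\frac1{\operatorname{arsinh}\sqrt\beta}\,\log\frac{1+\beta+r+\sqrt{\beta(1+\beta)}}{1+\beta+r-\sqrt{\beta(1+\beta)}},
\end{equation}
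which at $\beta=0$ means its limit $2/(1+r)$.

\begin{thm}\label{thm:rates}
Fix $r>0$.
\begin{enumerate}[label=(\roman*)]
\item For all $\epsilon>0$ and $\Lambda\in\cM$ we have $W(\Lambda)\le C_{r,\epsilon}(1+S(\Lambda))^{1-\gamma(0,r)/2+\epsilon}$.
\item Let $\Lambda_0\in\cM$ be non-zero and have, on some half-line $[x_0,\infty)$, a density $\psi$ with $-x^{-1}\log\psi(x)\to\beta\in[0,\infty]$. If $d(\Lambda_M,M\Lambda_0)\le M^{o(1)}$ as $M\to\infty$, then
\[
W(\Lambda_M)=M^{1-\gamma(\beta,r)/2+o(1)}.
\]
\end{enumerate}
\end{thm}
\begin{proof}[Proof sketch]\renewcommand{\qedsymbol}{}
The generating function of a perturbation is of order $\sqrt M$ on the disc $|z|\le\sqrt{1+\beta}$ and of order $M$ on the half-plane $\operatorname{Re}z\le1+\beta$. The exponent $\gamma$ is the harmonic measure of the disc at $-r$, and Laguerre functions attain it. The half-plane bound is not literally true, because an honest interval may not assume that the alternatives have light tails. We replace it by a sum of squares whose integral the data control.
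\end{proof}

Since $\IE[S_t]\le Bt$, part (i) shows that $\hat I$ attains the minimax exponent, with $t$ improved to $\IE[S_t]/B$. Part (ii) applies whenever $\Lambda_M[x,\infty)$ stays within a constant of $M\Lambda_0[x,\infty)$, as it does when the species are placed at the quantiles of $M\Lambda_0$. Integration by parts then gives $d(\Lambda_M,M\Lambda_0)=O(1)$.

\begin{exam}
Fisher's log-series has $\psi(x)=e^{-\beta x}/x$. Honest intervals have length $M^{1/2+o(1)}$ exactly when $r\le\sqrt{1+\beta}$. For $\beta=1$ and $r=2$ the exponent is about $0.58$, against the worst case value $2/3$.
\end{exam}

\begin{cor}\label{cor:power}
Fix $r>1$ and $\alpha\in(0,1)$. Let $\mu\prec1$ satisfy
\[
\big|\#\{s:M_s>x\}-c_0x^{-\alpha}\big|\le K_0x^{-\alpha/2}\qquad(0<x<1)
\]
for some $c_0,K_0>0$. As $t\to\infty$, we have $|\hat I|\le t^{\alpha r/(1+r)+o(1)}$ with probability at least $1-\delta$. Every honest interval has length at least $t^{\alpha r/(1+r)-o(1)}$ with probability at least $2/3$.
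\end{cor}

Intervals of length of order $t^{\alpha/2}$, such as those of \cite{Er}, therefore owe a polynomial factor to the power law assumption. No goodness of fit test based on $\bphi$ can make them honest and keep them that short.

\begin{rmk}
Our proof gives $D=160$, so Theorem \ref{thm:lower} determines exponents and not practical constants. We do not know whether a constant factor is possible in (\ref{eq:main}). For $B>1$ we have not shown optimality under every dependence structure.
\end{rmk}

\appendix
\section{Proofs}

\subsection{General Facts}
We write $\lambda_j,\theta,\omega,W$ for quantities attached to $\Lambda$, and $\lambda_j',\theta'$ for those attached to $\Lambda'$. Put $g_j:=\lambda_j+1$ and $\bar p_k:=\sum_{j\ge k}p_j$. We use the following facts.
\begin{itemize}
\item By Chernoff's bound, $e^{-(\sqrt y-\sqrt j)^2}$ bounds $\IP(\Po(y)\ge j)$ if $j\ge y$, and bounds $\IP(\Po(y)\le j)$ if $j\le y$. Also $p_j(y)\le yp_{j-1}(y)$ and $\bar p_j(y)\le y\bar p_{j-1}(y)$.
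\item For $k\ge1$,
\begin{equation}\label{eq:step}
\bar p_k(1-\bar p_k)\le|\bar p_k-1_{[k,\infty)}|\le(k+1)p_k .
\end{equation}
Indeed, for $x<k$ the terms of $\bar p_k(x)$ decrease with ratio at most $k/(k+1)$. For $x\ge k$ we have $p_i(x)\le p_k(x)$ for all $i<k$.
\item If $d(\Lambda,\Lambda')\le1$ then $|\sqrt{\lambda_j'}-\sqrt{\lambda_j}|\le\sqrt j$, and so
\begin{equation}\label{eq:close}
\lambda_j'\le2\lambda_j+2j,\qquad|\lambda_j'-\lambda_j|\le2\sqrt{j\lambda_j}+j\le3j\sqrt{g_j}.
\end{equation}
\item We have $\theta\le r\lambda_1$. With (\ref{eq:close}) this shows that $\omega$ is finite.
\item Adding $n$ species of rate $m/n$ increases $\lambda_1$, $\sum_{j\ge2}\lambda_j$ and $\theta$ by amounts which tend to $m$, $0$ and $rm$ as $n\to\infty$. We call this adding \emph{dust} of mass $m$.
\end{itemize}

\begin{lem}\label{lem:convex}
If $K\ge1$ and $d(\Lambda,\Lambda')^2\le K$, then $|\theta'-\theta|\le K\omega(\Lambda)$ and $W(\Lambda')\le6KW(\Lambda)$.
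\end{lem}
\begin{proof}
The function $(\sqrt a-\sqrt b)^2$ is convex, so $\Lambda+(\Lambda'-\Lambda)/K$ is within distance one of $\Lambda$. This gives the first claim. Any measure within distance one of $\Lambda'$ is within squared distance $4K$ of $\Lambda$, so $\omega(\Lambda')\le5K\omega$. Finally $\sqrt{\theta'}\le\sqrt\theta+(1+K\omega)/2$.
\end{proof}

\subsection{The Interval}

\begin{lem}\label{lem:conc}
Let $\mu\prec B$. For each $s$ let $E_{s,1},\ldots,E_{s,J}$ be disjoint events determined by $(N_s,N_s')$, and suppose that $X_j:=\sum_s1_{E_{s,j}}$ has finite mean $m_j$. Then
\[
\IP\Big(\sum_{j\le J}(\sqrt{X_j}-\sqrt{m_j})^2>z_J\Big)\le2^{-J}\delta/2 .
\]
The same holds, with $B=1$, for independent Poisson variables $X_j$.
\end{lem}
\begin{proof}
We may assume all $m_j>0$. Finner's inequality \cite{Fin} concerns non-negative functions $f_s$ of independent variables, each variable entering at most $B$ of the functions. It states that $\IE[\prod f_s]\le\prod\IE[f_s^B]^{1/B}$. Take a finite collection of species, and group the arriving sets by their intersection with it. The numbers of arrivals in the groups, in the two periods, are independent, and each affects at most $B$ species. Apply the inequality to $f_s=\prod_jq_j^{1_{E_{s,j}}/B}$, where $q_j\ge0$ and $0^0=1$, and exhaust the species using Fatou's lemma. This gives
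\begin{equation}\label{eq:laplace}
\IE\Big[\prod_jq_j^{X_j/B}\Big]\le\exp\Big(\sum_j(q_j-1)m_j/B\Big).
\end{equation}
Independent Poisson variables satisfy (\ref{eq:laplace}) with $B=1$, and we use nothing else.

Put $v_j=\sqrt{X_j/B}$ and $a_j=\sqrt{m_j/B}$. For an integer $k$ with $b:=a_j+k\ge0$, let
\[
Z_{j,k}:=(b/a_j)^{2v_j^2}e^{a_j^2-b^2}.
\]
By (\ref{eq:laplace}), every product $\prod_jZ_{j,k_j}$ has mean at most one. Now let $k$ be $v_j-a_j$ rounded towards zero, so that $b$ lies between $a_j$ and $v_j$. If $b>0$ then
\[
2v_j^2\log(b/a_j)\ge2b^2\log(b/a_j)\ge2b^2-2a_jb,
\]
so $Z_{j,k}\ge e^{k^2}$. If $b=0$ then $v_j=0$ and $Z_{j,k}=e^{k^2}$. Consequently
\[
e^{(v_j-a_j)^2/2}\le\sum_{k\ge-a_j}e^{(|k|+1)^2/2-k^2}Z_{j,k}.
\]
The weights sum to at most $e\sum_{k\in\mathbb Z}e^{-(|k|-1)^2/2}<12$. Multiplying over $j$ gives $\IE[\exp(\sum_j(v_j-a_j)^2/2)]\le12^J$. Markov's inequality finishes the proof, since $12e^{-7/2}<1/2$.
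\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma \ref{lem:conc} to $(\phi_1,\ldots,\phi_J)$ for every $J$, and to $S_{t,T}$. With probability at least $1-\delta$ we have $\Lambda\in\mathcal C$ and $S_{t,T}\in\hat I$. On this event every $\Lambda'\in\mathcal C$ satisfies
\begin{equation}\label{eq:ball}
\sum_{j\le J}\Big(\sqrt{\lambda_j'}-\sqrt{\lambda_j}\Big)^2\le4z_J\quad\text{for all }J.
\end{equation}
Let $V$ be the supremum of $|\theta'-\theta|$ subject to (\ref{eq:ball}). Every $y\in\hat I$ has
\[
|y-\theta|\le V+2\sqrt{z_1(\theta+V)}+z_1\le2\big(V+\sqrt{z_1\theta}+z_1\big),
\]
and so
\begin{equation}\label{eq:length}
|\hat I|\le1+4\big(V+\sqrt{z_1\theta}+z_1\big).
\end{equation}
Since $z_J\le Jz_1$, (\ref{eq:ball}) gives $d(\Lambda/B,\Lambda'/B)^2\le4z_1/B$. Hence $V\le4z_1\omega(\Lambda/B)$ by Lemma \ref{lem:convex}. Also $\sqrt{z_1\theta}\le z_1\sqrt{\theta(\Lambda/B)}$. Substituting in (\ref{eq:length}) proves the theorem.
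\end{proof}

\subsection{Instance Optimality}

We first deduce Theorem \ref{thm:lower} from Theorem \ref{thm:neighbour}. The only obstacle is that $\Lambda^*$ comes from a law $\mu^*\prec1$ only when its total rate $\int x\,d\Lambda^*$ is at most $t$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Lambda^\circ$ be $\Lambda$ with every rate multiplied by $1-1/(20\sqrt t)$. Its total rate is at most $t-\sqrt t/20$. For Poisson laws, $\sum_j(\sqrt{p_j(x)}-\sqrt{p_j(y)})^2\le(\sqrt x-\sqrt y)^2$. Summed over the species, these bounds total at most $1/400$. Hence the laws of $\bphi$ under $\Lambda$ and $\Lambda^\circ$ are within $1/20$ in total variation. Since $(\sqrt a-\sqrt b)^2$ is subadditive in $(a,b)$, also $d(\Lambda,\Lambda^\circ)\le1$. Thus $W(\Lambda^\circ)\ge W(\Lambda)/6$, and clearly $\ell(\Lambda^\circ)\le\ell(\Lambda)$.

Apply Theorem \ref{thm:neighbour} to $\Lambda^\circ$. The number of specimens $\sum_j j\phi_j$ is Poisson with mean the total rate. Two Poisson laws with means at most $t-\sqrt t/20$ and at least $t\ge1$ are at total variation distance at least an absolute $c_1>0$. So whenever $\Lambda^*$ has total rate above $t$, the conditional probability that $\bphi\ne\bphi^*$ is at least $c_1$. Such $\Lambda^*$ therefore have probability at most $\epsilon/c_1$.

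Choose $\epsilon$ with $\epsilon+\epsilon/c_1\le1/20$, and run $I$ with the same randomness in both experiments. By honesty, with probability at least $1-2\delta-1/20$ the event of Theorem \ref{thm:neighbour} occurs and $I$ contains both $Y$ and $Y^*$. Then $|I|\ge c_\epsilon W(\Lambda)/(6\ell(\Lambda)^D)$. Returning from $\Lambda^\circ$ to $\Lambda$ costs another $1/20$, which leaves probability at least $0.7$.
\end{proof}

We now prepare the proof of Theorem \ref{thm:neighbour}. Fix a population $\Lambda$ and set
\[
L:=\lceil C_0\ell(\Lambda)\rceil,\qquad J:=L^{10},\qquad u:=L^{-8},\qquad\chi(x):=\sum_{l=0}^Lp_l(ux).
\]
Here $C_0$ is a large constant, which will depend only on $\epsilon$. Other constants are absolute, and we freely use that $L$ is large. Choose $\Lambda'\in\cM$ with $d(\Lambda,\Lambda')\le1$ and $|\theta'-\theta|\ge\omega/2$, and put $\nu:=\Lambda'-\Lambda$.

Let $w(x):=(x\wedge1)e^{-x/(100J)}$. We have $w\le2\sum_{k\ge1}(1-\frac1{100J})^kp_k$, so (\ref{eq:close}) and $S(\Lambda)\le e^L$ give
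\[
\int w\,d(\Lambda+\Lambda')\le e^{2L}.
\]
Call a function \emph{negligible} if its absolute value is at most $e^{-3L}w$. Its integral against $\Lambda+\Lambda'$ is then at most one in absolute value. For $1\le j\le4J$ and $|\sigma-1|\le2L^{-6}$ we have:
\begin{enumerate}[label=(T\arabic*)]
\item $p_j(\sigma x)\le Cw(x)$.
\item $p_j(\sigma x)1_{|x-j|\ge L^6}$ is negligible.
\item $\bar p_{J+1}\chi$ and $(\bar p_1-\bar p_{J+1})\bar p_{4J+1}$ are negligible.
\end{enumerate}
These follow from the Chernoff bound, the factor $x\wedge1$ coming from $p_j(y)\le yp_{j-1}(y)$ and its analogue for $\bar p_j$. In (T1) and (T2) the exponent is at least $x/2$ when $x>100J$. For $x\le100J$, (T1) is trivial, and in (T2) we have $|\sigma x-j|\ge L^6/2$, so the exponent is at least $cL^2$. For the first product in (T3) split at $x=J/2$, beyond which $ux\ge L^2/2$ and $\chi(x)\le e^{-ux/2}$. For the second split at $x=2J$.

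The function $\chi$ is the probability of being seen at most $L$ times in a short extra sample. A filter of this kind is used in the estimator of \cite{PW}. We use it on the perturbation instead.

\begin{lem}\label{lem:local}
The numbers $e_j:=\int p_j\chi\,d\nu$ satisfy $|e_j|\le J^2\max\{1,\sqrt{\lambda_j}\}$ for $1\le j\le J$. Moreover $\int(1-\chi)h\,d|\nu|\le1$.
\end{lem}
\begin{proof}
For $1\le j\le2J$ let $F_j(\tau):=\int p_j(\tau x)\,d\nu(x)$, which is holomorphic on $\operatorname{Re}\tau>0$. If $|\tau-1|\le2L^{-6}$ and $\sigma=\operatorname{Re}\tau$, then
\[
|p_j(\tau x)|=(|\tau|/\sigma)^jp_j(\sigma x)\le2p_j(\sigma x),
\]
because $JL^{-12}$ is small. By (T1), $|F_j|\le Ce^{2L}$ on this disc.

For real $\tau\in[1-L^{-6},1]$, thinning gives $p_j(\tau x)=\sum_{k\ge j}b_kp_k(x)$, where $b_k=\binom kj\tau^j(1-\tau)^{k-j}$. Here $\sum b_k=1/\tau$ and $\sum k^2b_k\le(j+1)(j+2)/\tau^3$. By (\ref{eq:close}) and the Cauchy--Schwarz inequality,
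\[
|F_j(\tau)|\le3\sum_kb_kk\sqrt{g_k}\le CJ\Big(\int p_j(\tau x)\,d\Lambda+2\Big)^{1/2}\le CJ\sqrt{g_j}.
\]
The last step uses (T2), together with $p_j(\tau x)\le e^{(1-\tau)(x-j)}p_j(x)\le e\,p_j(x)$ for $|x-j|\le L^6$.

Now substitute $\tau=1+L^{-6}(\zeta+\zeta^{-1}-2)/4$. The circle $|\zeta|=1$ maps onto the segment just treated, and the annulus $1\le|\zeta|\le2$ maps into the disc. The point $\tau=1+u$ comes from a real $\zeta$ with $0<\log\zeta\le2/L$. Hadamard's three circles theorem gives
\begin{equation}\label{eq:continue}
|F_j(1+u)|\le CJ\sqrt{g_j}\,(Ce^{2L})^{2/(L\log2)}\le C'J\sqrt{g_j}.
\end{equation}

Let $j\le J$ and $l\le L$. We have $p_j(x)p_l(ux)=b_{jl}\,p_{j+l}((1+u)x)$, where $b_{jl}:=\binom{j+l}lu^l(1+u)^{-j-l}\le1$. For $|x-j-l|\le L^6$,
\[
b_{jl}\,p_{j+l}(x)=p_j(x)p_l(ux)e^{ux}(1+u)^{-j-l}\le2p_j(x).
\]
With (T2) this gives $b_{jl}g_{j+l}\le2g_j$. Hence, by (\ref{eq:continue}),
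\[
|e_j|=\Big|\sum_{l=0}^Lb_{jl}F_{j+l}(1+u)\Big|\le CJL\sqrt{g_j},
\]
which proves the first claim. Finally, $1-\chi(x)\le(ux)^{L+1}/(L+1)!$. So $(1-\chi)h\le u^{L+1}p_{L+1}$, which is negligible by (T1).
\end{proof}

\begin{lem}\label{lem:balance}
Put $K:=J^4$. There is a signed measure $\tilde\nu$ with $|\tilde\nu|\in\cM$ such that
\begin{enumerate}[label=(\alph*)]
\item $\tilde\nu\ge-K\Lambda$ and $\int\bar p_{4J+1}\,d|\tilde\nu|\le K$,
\item $\int p_k\,d|\tilde\nu|\le Kg_k$ and $|\int\bar p_k\,d\tilde\nu|\le K\sqrt{g_k}$ for $1\le k\le4J$,
\item $|\int h\,d\tilde\nu|\ge\omega/2-K\sqrt{\theta+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal G:=\{1\le j\le J:\lambda_j\ge1\}$, and define
\[
\varrho:=\sum_{j\in\mathcal G}\frac{e_j}{\lambda_j}p_j,\qquad\tilde\nu:=\chi\nu-\varrho\Lambda .
\]
By Lemma \ref{lem:local}, $|\varrho|\le J^2(\bar p_1-\bar p_{J+1})$. Now (a) follows from $\chi\nu\ge-\Lambda$ and (T3). The first part of (b) follows from $|\tilde\nu|\le\Lambda'+(1+J^2)\Lambda$ and (\ref{eq:close}).

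In $\int\bar p_k\chi\,d\nu=\sum_{j\ge k}e_j$, the terms with $j\notin\mathcal G$ contribute at most $J^3+1$, by Lemma \ref{lem:local} and (T3). Up to this error,
\[
\int\bar p_k\,d\tilde\nu=\sum_{j\in\mathcal G}\frac{e_j}{\lambda_j}\int p_j\,(1_{j\ge k}-\bar p_k)\,d\Lambda .
\]
The integrand is bounded in absolute value both by $p_j$ and by $\bar p_k(1-\bar p_k)$. By (\ref{eq:step}), the integral is therefore at most
\[
\min\{\lambda_j,(k+1)\lambda_k\}\le\sqrt{(k+1)\lambda_j\lambda_k}
\]
in absolute value. So the sum is at most $J^3\sqrt{(k+1)\lambda_k}$, which proves (b).

Similarly $\int hp_j\,d\Lambda\le\min\{\lambda_j,\theta\}\le\sqrt{\lambda_j\theta}$, and so $|\int h\varrho\,d\Lambda|\le J^3\sqrt\theta$. The last claim of Lemma \ref{lem:local} now gives (c).
\end{proof}

To conceal the perturbation we extract a Bernoulli part from each count, as in the proofs of local limit theorems \cite{McD}. For $1\le j\le4J$ put $m_j:=\min\{p_{j-1},p_j\}$. A $\Po(x)$ count can be generated as follows. With probability $m_j(x)$ declare the species a \emph{$j$-coin}, and choose its count uniformly from $\{j-1,j\}$. If it is not a coin, use the residual law. This is possible because the coins place mass at most $p_k(x)$ on each $k$.

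Let $\kappa_j:=\int m_j\,d\Lambda$. We have $m_j\ge p_j/(5J)$ on $(0,5J]$, so (T2) gives $\kappa_j\ge(\lambda_j-1)/(5J)$. Hence
\begin{equation}\label{eq:kappa}
1\vee\kappa_j\ge g_j/(15J).
\end{equation}
We need two more facts about coins. First, shifting $\mathrm{Bin}(n,1/2)$ by an integer $\Delta$ moves it by at most $|\Delta|(n+1)^{-1/2}$ in total variation, since it is unimodal with largest atom at most $(n+1)^{-1/2}$. Second, if $n$ is a sum of independent Bernoulli variables and $\IE[n]=\kappa$, then $\IE[(n+1)^{-1}]=\int_0^1\IE[z^n]\,dz\le1/\kappa$. Therefore
\begin{equation}\label{eq:inverse}
\IE[(n+1)^{-1/2}]\le(1\vee\kappa)^{-1/2}.
\end{equation}

\begin{lem}\label{lem:round}
Put $\eta:=J^{-14}$. There is a random population $\Lambda^*$ with
\[
\Big|\theta(\Lambda^*)-\theta-\eta\int h\,d\tilde\nu\Big|\le2,
\]
such that the total variation distance between the laws of $\bphi$ under $\IP_\Lambda$ and $\IP_{\Lambda^*}$ has mean at most $CJ^{-1/2}$.
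\end{lem}
\begin{proof}
\emph{Rounding.} By Lemma \ref{lem:balance}(a), $\Lambda_\eta:=\Lambda+\eta\tilde\nu$ belongs to $\cM$. We round it by systematic sampling \cite{Mad}. Let $U$ be uniform on $[0,1)$ and define
\[
\Lambda^*[x,\infty):=\lfloor\Lambda_\eta[x,\infty)+U\rfloor .
\]
Then $\IE[\Lambda^*]=\Lambda_\eta$, so $\Lambda^*$ is almost surely a population. The tail functions of $\Lambda^*$ and $\Lambda_\eta$ differ by at most one. Integration by parts gives
\begin{equation}\label{eq:round}
\Big|\int f\,d(\Lambda^*-\Lambda_\eta)\Big|\le\int_0^\infty|f'|\,dx\le2\qquad\text{for }f=h\text{ and }f=\bar p_j,\ j\ge1.
\end{equation}
This proves the first claim.

The $\Lambda^*$-mass of a given point or half-line is almost surely the floor or the ceiling of its mean, and the $\Lambda$-mass is an integer. So their difference never changes sign. Applying this to the atoms of $\Lambda$, and noting that $\Lambda^*-\Lambda\ge0$ elsewhere, we get
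\begin{equation}\label{eq:signs}
\IE[(\Lambda^*-\Lambda)^\pm]=\eta\tilde\nu^\pm,\qquad\IE\big|(\Lambda^*-\Lambda)[j,\infty)\big|=\eta\big|\tilde\nu[j,\infty)\big|.
\end{equation}
Call the species of $\Lambda\wedge\Lambda^*$ \emph{common}, those of $(\Lambda^*-\Lambda)^+$ \emph{added} and those of $(\Lambda^*-\Lambda)^-$ \emph{removed}. Given $U$, let all of them have independent Poisson counts.

\emph{Size of the change.} Let $\Delta_j$ be the number of added species seen at least $j$ times, minus the number of such removed species. We claim that
\begin{equation}\label{eq:delta}
\IE|\Delta_j|\le CJK\sqrt{\eta g_j}\qquad(1\le j\le4J).
\end{equation}
By (\ref{eq:round}) and Lemma \ref{lem:balance}(b), $|\IE[\Delta_j\mid U]|\le\eta K\sqrt{g_j}+2$. By (\ref{eq:step}) and (\ref{eq:signs}), the conditional variance of $\Delta_j$ has mean at most $(j+1)\eta Kg_j$. This proves (\ref{eq:delta}) when $\eta g_j\ge1$.

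If $\eta g_j<1$, compare instead the indicator $1_{N_s\ge j}$ of a species of rate $x$ with $1_{x\ge j}$. Using (\ref{eq:step}) twice, and (\ref{eq:signs}), we find
\begin{align*}
\IE|\Delta_j|&\le\eta\big|\tilde\nu[j,\infty)\big|+(j+1)\eta Kg_j\\
&\le\eta K\sqrt{g_j}+2(j+1)\eta Kg_j .
\end{align*}
This again gives (\ref{eq:delta}).

\emph{Concealing the change.} Generate the counts of the common species with coins, and let $n_j$ be the number of $j$-coins. Condition on everything except the coin flips. Under $\Lambda$, the cumulative counts $\sum_{k\ge j}\phi_k$ for $j\le4J$ are constants plus independent $\mathrm{Bin}(n_j,1/2)$ variables, and those for $j>4J$ are constants. Under $\Lambda^*$ they have the same law shifted by $\Delta_j$.

By Lemma \ref{lem:balance}(a), all $\Delta_j$ with $j>4J$ vanish except with probability $\eta K$. When they do, the conditional total variation distance is at most
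\[
\sum_{j\le4J}|\Delta_j|(n_j+1)^{-1/2}.
\]
Let $\kappa_j^*:=\IE[n_j\mid U]\le\kappa_j$. By (\ref{eq:signs}) and $\tilde\nu^-\le K\Lambda$, we have $\IE[\kappa_j-\kappa_j^*]\le\eta K\kappa_j$. So, except with probability $8J\eta K$, we have $\kappa_j^*\ge\kappa_j/2$ for all $j\le4J$. Given $U$, the variables $n_j$ and $\Delta_j$ are independent. By (\ref{eq:kappa}), (\ref{eq:inverse}) and (\ref{eq:delta}), the mean total variation distance is at most
\[
9J\eta K+4J\cdot CJK\sqrt\eta\cdot\sqrt{30J}\le C'J^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neighbour}]
We construct a coupling in which $\bphi=\bphi^*$ and $|Y-Y^*|\ge\lfloor W/J^{16}\rfloor$, except with probability $C/L$. Taking $C_0$ large then proves the theorem with $D=160$.

Suppose first that $W\ge J^{15}\sqrt{\theta+1}$. Then $\omega\ge W/2$, and Lemma \ref{lem:balance}(c) gives
\[
\Delta:=\eta\Big|\int h\,d\tilde\nu\Big|\ge\eta W/8\ge J\sqrt{\theta+1}/8 .
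\]
Take $\Lambda^*$ from Lemma \ref{lem:round}. Given $\Lambda^*$, couple $\bphi$ and $\bphi^*$ maximally, and draw $Y$ and $Y^*$ from their conditional laws. Given $\Lambda^*$, each of $Y,Y^*$ has the law of a sum of independent indicators, with variance at most $\theta+\Delta+2$. Their means differ by at least $\Delta-2$. By Chebyshev's inequality, $|Y-Y^*|\ge\Delta/2\ge W/J^{15}$ except with probability $C/J$.

Now suppose that $W<J^{15}\sqrt{\theta+1}$. If $\theta<L^{16}$ then $W<J^{16}$, and two identical experiments will do. So let $\theta\ge L^{16}$. It suffices to achieve $|Y-Y^*|\ge\sqrt\theta/(2L^7)$.

\emph{The case $r\le1/(3L)$.} Take $\Lambda^*=\Lambda$, with the same first expedition and independent second expeditions. Given the first expedition, $Y-Y^*$ is a sum of independent centred variables bounded by one. Its variance is $2\Sigma$, where
\[
\Sigma:=\sum_{s:N_s=0}e^{-rx_s}(1-e^{-rx_s})
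\]
and $x_s$ is the rate of $s$. Rates above $3L$ contribute at most one to $\theta$, so $\IE[\Sigma]\ge(\theta-1)/e$. The variance of $\Sigma$ is at most its mean, so $\Sigma\ge\theta/4$ except with probability $C/\theta$. By the Berry--Esseen theorem, $|Y-Y^*|\ge\sqrt\theta/L$ except with probability $C/L$.

\emph{The case $r>1/(3L)$.} Obtain $\Lambda^*$ by adding dust of mass $m:=\sqrt{1\vee\kappa_1}/L$. By (\ref{eq:kappa}) and $\theta\le r\lambda_1$, we have $rm\ge\sqrt\theta/L^7\ge L$. Let $Z$ and $Z'$ be the numbers of dust species discovered on the first and second expeditions. Then $\IE[Z]\le m$. If the dust is fine enough then, except with probability $C/L$, no dust species is seen twice on the first expedition and $Z'\ge rm/2$.

Generate the old species using $1$-coins only, and let them agree in the two experiments in everything except the coin flips. Let $H$ and $H^*$ be the numbers of coins with count one. Given everything else, couple these two $\mathrm{Bin}(n_1,1/2)$ variables so that $H=H^*+Z$ with the largest possible probability. By (\ref{eq:inverse}) this fails with probability at most $m(1\vee\kappa_1)^{-1/2}=1/L$. Let the coins with count one be the first $H$, respectively the first $H^*$, in one uniformly random order. If nothing fails, then $\bphi=\bphi^*$, and every old species unseen under $\Lambda$ is also unseen under $\Lambda^*$. Hence $Y^*\ge Y+Z'\ge Y+rm/2$.
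\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
Lemma \ref{lem:conc} applies in Fisher's model, so coverage and (\ref{eq:length}) hold with probability at least $1-\delta$. Adding dust of any mass below $4\sqrt{z_1\lambda_1}+4z_1$ respects (\ref{eq:ball}). Since $r\ge1$ and $\theta\le r\lambda_1$, this shows $V\ge4(\sqrt{z_1\theta}+z_1)$. So (\ref{eq:length}) gives $|\hat I|\le6V$. It remains to prove $m\ge\eta V/2$, where now
\[
\eta:=\frac{\log(1/\delta)}{80\,(7/\xi+2\log(2/\delta))}\le\frac12 .
\]

Let $\Lambda'$ satisfy (\ref{eq:ball}), and put $\Gamma:=\Lambda+\eta e^{-\xi x}(\Lambda'-\Lambda)\in\cM$. Under intensities $\Lambda$ and $\Gamma$, the competitor's counts are independent Poisson variables, with means $a_j$ and $b_j$ say. Since $p_j((1-\xi)x)e^{-\xi x}=(1-\xi)^jp_j(x)$ and $\Gamma\ge\eta e^{-\xi x}(\Lambda+\Lambda')$,
\[
b_j-a_j=\eta(1-\xi)^j(\lambda_j'-\lambda_j),\qquad b_j\ge\eta(1-\xi)^j(\lambda_j+\lambda_j').
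\]
Writing $(1-\xi)^j=\xi\sum_{k\ge j}(1-\xi)^k$ and using (\ref{eq:ball}), we get
\begin{align*}
\sum_j\frac{(b_j-a_j)^2}{b_j}&\le2\eta\sum_j(1-\xi)^j\Big(\sqrt{\lambda_j'}-\sqrt{\lambda_j}\Big)^2\\
&\le8\eta\,\xi\sum_{k\ge1}(1-\xi)^kz_k\le\frac{\log(1/\delta)}{10}.
\end{align*}
The exponential of the left side is the second moment, under $\Gamma$, of the likelihood ratio of the counts. By the Cauchy--Schwarz inequality, an event determined by $I$ which has probability at most $2\delta$ under $\Gamma$ has probability at most $\sqrt{2\delta^{0.9}}$ under $\Lambda$.

Under either intensity the competitor's target is a Poisson variable independent of $I$. The two means differ by exactly $\eta(\theta'-\theta)$. Coverage for every population implies coverage under each intensity. An interval which misses a median of the target misses the target with conditional probability at least $1/2$. So under each intensity, $I$ misses the corresponding integer median with probability at most $2\delta$.

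Under $\Lambda$, the interval $I$ thus contains both medians with probability at least $1-2\delta-\sqrt{2\delta^{0.9}}>1/2$. The median of a Poisson law is within one of its mean \cite{Choi}. Hence $m\ge\max\{1,\eta|\theta'-\theta|-1\}\ge\eta|\theta'-\theta|/2$. Take the supremum over $\Lambda'$.
\end{proof}

\subsection{Rates}

In this subsection constants may depend on $r$, $\Lambda_0$ and the auxiliary parameters $b,b'$. For $b>0$ put
\[
\vartheta:=\operatorname{arsinh}\sqrt b,\quad R:=\sqrt{1+b},\quad a:=\sqrt{b(1+b)},\quad\Psi(z):=\frac{R^2-a-z}{R^2+a-z}.
\]
Since $R^2\pm a=Re^{\pm\vartheta}$, we have $\Psi(\pm R)=\mp e^{-\vartheta}$ and $\Psi(0)=-\Psi(1)=e^{-2\vartheta}$. Thus $\Psi$ maps the half-plane $\operatorname{Re}z<R^2$, the disc $|z|<R$ and the disc with diameter $[0,1]$ onto the centred discs of radii $1$, $e^{-\vartheta}$ and $e^{-2\vartheta}$. The function $\Psi(-y)$ is positive and increasing for $y\ge0$. With $\gamma_b:=-\vartheta^{-1}\log\Psi(-r)$, we have $\min\{1,\gamma_b\}\to\gamma(\beta,r)$ as $b\to\beta$.

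We use the following facts about the Laguerre polynomials \cite{Sz}. They satisfy $L_k(0)=1$, $L_k'=-\sum_{i<k}L_i$ and $|L_k(y)|\le e^{y/2}$ for $y\ge0$, and
\[
\sum_k\zeta^kL_k(y)=\frac{e^{-y\zeta/(1-\zeta)}}{1-\zeta},\qquad\int_0^\infty e^{-qy}L_k(2ay)\,dy=\frac{(q-2a)^k}{q^{k+1}}
\]
for $|\zeta|<1$ and $\operatorname{Re}q>0$. We also use Howell's identity \cite[8.976.3]{GR},
\begin{equation}\label{eq:howell}
L_i(y)^2=\sum_{k=0}^ic_kc_{i-k}L_{2k}(2y),\qquad c_k:=4^{-k}\binom{2k}k .
\end{equation}

For $d(\Lambda,\Lambda')\le1$ and $\operatorname{Re}z<1$, let $f(z):=\int xe^{-(1-z)x}\,d(\Lambda'-\Lambda)$. Then
\begin{equation}\label{eq:f}
\theta'-\theta=\int_0^rf(-y)\,dy,\qquad f(z)=\sum_{j\ge1}j(\lambda_j'-\lambda_j)z^{j-1}\quad(|z|<1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: dummy}\ref{thm:rates}(i)]
\renewcommand{\qedsymbol}{$\square$}
Put $M=1+S(\Lambda)$. By (\ref{eq:close}), $|f|\le C\sqrt M$ on $|z|\le R^{-2}$. On $\operatorname{Re}z\le R^{-1}$ we have
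\[
|f|\le\sum_jjR^{1-j}(\lambda_j+\lambda_j')\le CM.
\]
Apply the three circles theorem to $\zeta\mapsto f(R^{-3}\Psi^{-1}(\zeta))$, with radii $e^{-\vartheta}$ and $1$. For $0\le y\le r$ this gives
\[
|f(-y)|\le C\max\big\{M^{1/2},\,M^{1+\log\Psi(-R^3r)/(2\vartheta)}\big\}.
\]
As $b\to0$ the last exponent tends to $r/(1+r)$. Conclude by (\ref{eq:f}) and $\theta\le rM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
By Lemma \ref{lem:convex} we may take $\Lambda=\Lambda_M=M\Lambda_0$.

\emph{Lower bound.} We always have $W\ge\sqrt\theta\ge c\sqrt M$. Suppose that $r^2>1+\beta$, and take $b>\beta$ with $R<r$. Enlarging $x_0$, we have $\psi(x)\ge e^{-bx}$ on $[x_0,\infty)$, and hence $\lambda_j\ge cMR^{-2j}$. Let
\[
\nu(dx):=Me^{-bx-a(x-x_0)}L_n(2a(x-x_0))\,1_{x\ge x_0}\,dx .
\]
Then $|\nu|\le\Lambda$, so $\Lambda':=\Lambda+\nu\in\cM$. Its generating function is
\[
F(z):=\int e^{-(1-z)x}\,d\nu=\sum_{j\ge0}z^j\int p_j\,d\nu=\frac{Me^{-(R^2-z)x_0}}{R^2+a-z}\,\Psi(z)^n .
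\]
Parseval's identity on $|z|=R$ gives
\[
d(\Lambda,\Lambda')^2\le\sum_{j\ge1}\frac{(\lambda_j'-\lambda_j)^2}{\lambda_j}\le CMe^{-2n\vartheta}.
\]
This is at most one for some $n=\log M/(2\vartheta)+O(1)$. For this $n$ we have $F(0)=O(1)$, while $F(-r)$ is of order $M\Psi(-r)^n\asymp M^{1-\gamma_b/2}$. Since $\theta'-\theta=F(0)-F(-r)$, letting $b\downarrow\beta$ proves the lower bound.

\emph{Upper bound.} The case $\beta=0$ follows from (i), so let $0<b<b'<\beta$. Then $\int xe^{bx}\,d\Lambda\le CM$ and $\lambda_j\le CM(1+b')^{-j}$. Let $d(\Lambda,\Lambda')\le1$. By (\ref{eq:close}) we can split the series in (\ref{eq:f}) as $f=f_1+f_2$, where
\[
|f_1(z)|\le C\sqrt M\quad(|z|\le R),\qquad|f_2(z)|\le2(1-|z|)^{-3}\quad(|z|<1).
\]
Put $\sigma:=xe^{(b-a)x}\Lambda$ and $\sigma':=xe^{(b-a)x}\Lambda'$. Since $a>b$, these measures integrate all polynomials. Let $v_k:=\int L_k(2ax)\,d(\sigma'-\sigma)$. For small $\zeta$, the generating function of the $L_k$ gives
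\[
\sum_kv_k\zeta^k=\frac{f(\Psi^{-1}(\zeta))}{1-\zeta}.
\]
Let $n$ be an even integer within one of $\log M/(2\vartheta)$. Apply Cauchy's estimate to the $f_1$ part on $|\zeta|=e^{-\vartheta}$. Apply it to the $f_2$ part on $|\zeta|=e^{-2\vartheta}(1-1/\log M)$, where $1-|\Psi^{-1}(\zeta)|\ge c/\log M$. For $k\le n+1$ this gives
\begin{equation}\label{eq:vk}
|v_k|\le C\sqrt Me^{k\vartheta}+C(\log M)^3e^{2k\vartheta}\le C'(\log M)^3\sqrt Me^{k\vartheta}.
\end{equation}

Next we build a non-negative envelope. Since $\sum c_k\tau^k=(1-\tau)^{-1/2}$, identity (\ref{eq:howell}) is equivalent to
\[
\sum_kc_kL_{2k}(2y)\tau^k=(1-\tau)^{1/2}\sum_iL_i(y)^2\tau^i .
\]
The coefficients of $(1-\tau)^{1/2}$ are at most one in absolute value, and $c_{n/2}\ge1/(n+1)$. Hence
\[
\int_0^x|L_n(2ay)|\,dy\le Q(x):=(n+1)\sum_{i\le n/2}\int_0^xL_i(ay)^2\,dy .
\]
The coefficients in (\ref{eq:howell}) sum to one, and $\int_0^yL_k=L_k(y)-L_{k+1}(y)$. So $Q(x)=\sum_{k\le n+1}q_kL_k(2ax)$ with $\sum|q_k|\le Cn^2$. Since $|\int L_k(2ax)\,d\sigma|\le\int xe^{bx}\,d\Lambda\le CM$, (\ref{eq:vk}) gives
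\begin{equation}\label{eq:Q}
\int Q\,d(\sigma+\sigma')\le CM(\log M)^5 .
\end{equation}

Fix $y\in[0,r]$. Put $q:=1+y+b-a>0$ and $\zeta:=q/(q+2a)=\Psi(-y)$. Then $f(-y)=\int e^{-qx}\,d(\sigma'-\sigma)$. Consider the polynomial
\[
\Pi(x):=(1-\zeta)\sum_{k<n}\zeta^kL_k(2ax)+\zeta^nL_n(2ax).
\]
It satisfies $\Pi(0)=1$. From $L_k'=-\sum_{i<k}L_i$ and $q(1-\zeta)=2a\zeta$ we get $\Pi'+q\Pi=q\zeta^nL_n(2ax)$. Solving this equation shows that
\[
|\Pi(x)-e^{-qx}|=q\zeta^n\Big|\int_0^xe^{-q(x-v)}L_n(2av)\,dv\Big|\le q\zeta^nQ(x).
\]
Therefore, by (\ref{eq:vk}) and (\ref{eq:Q}),
\begin{align*}
|f(-y)|&\le\sum_{k\le n}\zeta^k|v_k|+C\zeta^nM(\log M)^5\\
&\le C'(\log M)^5\max\big\{M^{1/2},M^{1-\gamma_b/2}\big\}.
\end{align*}
Integrate over $y$, take the supremum over $\Lambda'$ and let $b\uparrow\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $\Lambda$ be the population of $\mu$, and put $M=t^\alpha$ and $\Lambda_0(dx)=c_0\alpha x^{-1-\alpha}\,dx$, so that $\beta=0$. With $K_1=\max\{K_0,c_0\}$, the tail functions of $\Lambda$ and $M\Lambda_0$ differ by at most $K_1\sqrt Mx^{-\alpha/2}$ for all $x>0$. The derivative of $p_j$ is $p_j(x)(j-x)/x$, and $\int p_j(x)(j-x)^2x^{-1}\,dx=1$. Integration by parts and the Cauchy--Schwarz inequality give
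\[
|\lambda_j(\Lambda)-\lambda_j(M\Lambda_0)|^2\le K_1^2M\int p_j(x)x^{-1-\alpha}\,dx=\frac{K_1^2}{c_0\alpha}\lambda_j(M\Lambda_0).
\]
Hence $d(\Lambda,M\Lambda_0)=O(1)$, and Theorem \ref{thm:rates} gives $W(\Lambda)=t^{\alpha r/(1+r)+o(1)}$. Since $\ell(\Lambda)\le\log(t+10)$, Theorems \ref{thm:upper} and \ref{thm:lower} complete the proof.
\end{proof}

\end{document}
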